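\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\kb}{\bar k}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Twists of plane quartics via Galois-stable triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lorenzo Garc\'ia's classification of the twists of smooth plane quartics over a number field, with equations and equivalence criteria. Each curve is written in coordinates attached to a Galois-stable configuration of points and lines. For the Klein quartic, a single matrix produces all the twists. No embedding problem has to be solved and no computer is used. Some statements of the original classification are corrected.
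\end{abstract}

\maketitle

\section{Introduction}

Equations for twists are classical for elliptic curves \cite{Sil}, and were found in genus $2$ by Cardona and Quer \cite{Car,CQ}. Smooth plane quartics were treated over finite fields in \cite{MT,LRRS}, and over number fields by Lorenzo Garc\'ia \cite{Lor}. Her classification has been applied to Sato--Tate distributions \cite{FLS} and to the Hasse principle \cite{LV}.

Its difficult cases are the Fermat and Klein quartics. There the proof in \cite{Lor} lists by computer the possible Galois groups of the field of definition of a twist ($59$ cases for the first curve and $11+15$ for the second), solves Galois embedding problems, and finds matrices realizing the solutions. We prove the whole classification without enumerating Galois groups, by means of two observations.

First, for every quartic with automorphisms other than Klein's, the automorphism group singles out a triangle, or a point and a line. This configuration is Galois-stable and is respected by all isomorphisms. In coordinates adapted to it, the twists and their equivalences can be read off from the equation. Second, a twist of the Klein quartic acquires a rational triangle as soon as we choose a general rational point of the \emph{plane}: take the polar lines of the point with respect to the invariant curves of degrees $4$, $6$ and $14$.

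\begin{theorem}\label{main}
Let $k$ be a number field. Up to $k$-isomorphism, the twists of the smooth plane quartics over $k$ with non-trivial automorphism group are the following.
\begin{enumerate}[(a)]
\item For the Fermat quartic, the curves $\sum_{j=1}^3\alpha_j(x+\alpha_jy+\alpha_j^2z)^4=0$, where the $\alpha_j$ are the roots of a separable cubic over $k$ and $\alpha_1\alpha_2\alpha_3\in k^{*4}$.
\item For the Klein quartic $F=0$, the curves $F\circ D(p)^{-1}=0$, where $D$ is the Jacobian matrix of Klein's invariants $f_4,f_6,f_{14}$, and $p\in\kb^3$ satisfies $\det D(p)\ne0$ and $f_4(p),f_6(p),f_{14}(p)\in k$.
\item For the other ten automorphism groups, the curves listed in Propositions \ref{pI}--\ref{pX}.
\end{enumerate}
The $k$-isomorphism classes among them are determined in Theorem \ref{fermat}, Theorem \ref{klein} and those propositions.
\end{theorem}

Several statements in the arXiv version of \cite{Lor} are false as printed. We prove corrected ones and give counterexamples in the Appendix. All references to \cite{Lor} are to that version; we have not compared it with the journal version.

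The ingredients have a history. Forms of Fermat equations were classified through \'etale algebras, by Galois descent, in \cite{Bru}; see \cite{LiV} for other hypersurfaces with monomial automorphisms. Nart and Ritzenthaler \cite{NR} sort quartics in characteristic $2$ by the Galois action on their bitangents. Writing a form in coordinates made from its own covariants is the classical ``typical representation'', used by Hermite for binary forms and by Gordan \cite{Gor} for Klein's form. That the rational points of a linear quotient account for all torsors goes back to Klein's form problem \cite{Kle2}; see \cite[Part I, \S5]{GMS}. The closest precedent for Section \ref{sK} is Fisher's computation \cite{Fis}, by covariants at a point of the curve, of the twists $X_E(7)$ of \cite{HK}. Allowing the point to leave the curve is what yields every twist.

\subsection{Outline}
Section \ref{sH} recalls Henn's list of automorphism groups, which is also the starting point of \cite{Lor}. Section \ref{sM} contains the lemma on triangles. We treat the Fermat quartic in Section \ref{sF}, cases I to X in Section \ref{sO}, and the Klein quartic in Section \ref{sK}.

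\subsection{Notation}
We write $G_k=\Gal(\kb/k)$, and $\zeta_n$ for a primitive $n$-th root of unity. The group $\Aut(C)$ is taken over $\kb$. A twist of $C$ is a curve over $k$ that is $\kb$-isomorphic to $C$, and two twists are equivalent if they are $k$-isomorphic. By the canonical embedding, a twist of a smooth plane quartic is a plane quartic over $k$, isomorphisms are given by matrices, and $k$-isomorphisms by matrices in $\GL_3(k)$. If $\Aut(C)=1$, an isomorphism from a twist to $C$ is unique, hence defined over $k$.

An \'etale algebra $A$ is a finite product of finite extensions of $k$. The images of $u\in A$ under the $k$-homomorphisms $A\to\kb$ are denoted $u_1,u_2,\dots$, with sum $\Tr(u)$ and product $\N(u)$. If $A$ is cubic, we put $u^\#=(u_2u_3,u_3u_1,u_1u_2)$.

\section{Henn's classification}\label{sH}

By Henn's theorem (\cite{Hen}; see \cite[Theorem 6.5.2]{Dol}), a smooth plane quartic with non-trivial automorphisms has one of the following twelve groups, and it is $\kb$-isomorphic to a member of the corresponding family. Here $F_d$ is a binary form of degree $d$, and $\langle n,r\rangle$ is a SmallGroup label. The last column gives generators of a subgroup $H$ of $\Aut(C)$.

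\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Case & Model & $\Aut(C)$ & $H$\\ \hline
I & $z^4+z^2F_2(x,y)+F_4(x,y)$ & $\mathrm C_2$ & $\diag(1,1,-1)$\\
II & $x^4+y^4+z^4+ax^2y^2+by^2z^2+cz^2x^2$ & $V_4$ & $\diag(\pm1,\pm1,1)$\\
III & $z^3y+F_4(x,y)$ & $\mathrm C_3$ & $\diag(1,1,\zeta_3)$\\
IV & $(x^3+y^3)z+x^2y^2+axyz^2+bz^4$ & $S_3$ & $\diag(\zeta_3,\zeta_3^2,1)$\\
V & $ax^4+y^4+z^4+bx^2y^2+xyz^2$ & $D_4$ & $\diag(i,-i,1)$\\
VI & $z^3y+ax^4+x^2y^2+y^4$ & $\mathrm C_6$ & $\diag(-1,1,\zeta_3)$\\
VII & $z^4+ax^4+x^2y^2+y^4$ & $\langle16,13\rangle$ & $\diag(1,1,i)$\\
VIII & $x^4+y^4+z^4+a(x^2y^2+y^2z^2+z^2x^2)$, $a\neq0$ & $S_4$ & $\diag(\pm1,\pm1,1)$\\
IX & $x^4+xy^3+yz^3$ & $\mathrm C_9$ & $\diag(1,\zeta_9^6,\zeta_9)$\\
X & $z^4+x^4+xy^3$ & $\langle48,33\rangle$ & $\diag(1,1,i)$\\
XI & $x^4+y^4+z^4$ & $\langle96,64\rangle$ & $\diag(i,1,1)$, $\diag(1,i,1)$\\
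XII & $x^3y+y^3z+z^3x$ & $\PSL_2(\F_7)$ & --\\ \hline
\end{tabular}
\end{center}

\medskip
Until Section \ref{sK}, parameters are restricted to the values for which the model is smooth and has no further automorphisms.

\begin{lemma}\label{config}
Let $C/k$ belong to one of the cases I--XI. The fixed locus of $H$ in $\mathbb P^2$ is a line and a point outside it in cases I, III, VII and X, and is the set of vertices of a triangle otherwise. It is $G_k$-stable, and every $\kb$-isomorphism $C'\to C$ maps the fixed locus for $C'$ to that for $C$.
\end{lemma}

\begin{proof}
The first claim is visible in the table. The subgroup $H$ is the whole group in the abelian cases, the only cyclic subgroup of index $2$ in IV and V, the centre in VII and X, and the second derived subgroup in VIII and XI. So it is respected by every isomorphism of abstract groups, in particular by those that come from $G_k$ or from $C'\to C$.
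\end{proof}

\section{The method}\label{sM}

\begin{lemma}\label{tri}
Let $T$ be a $G_k$-stable set of three non-concurrent lines in $\mathbb P^2$.
\begin{enumerate}[(i)]
\item There are a cubic \'etale algebra $A$ and a $k$-linear bijection $w\colon k^3\to A$ such that the sides of $T$ are $w_1=0$, $w_2=0$ and $w_3=0$.
\item If $(T',A',w')$ is another such triple, the elements of $\GL_3(k)$ taking $T'$ to $T$ are the substitutions $w=e\,\iota(w')$, where $e\in A^*$ and $\iota\colon A'\to A$ is an isomorphism of algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a vector of $k^3$ on none of the sides, and scale their equations $w_j$ to take the value $1$ there. Then $G_k$ permutes the linear forms themselves, say ${}^\sigma w_j=w_{\sigma j}$. Hence $v\in\kb^3$ is rational if and only if $(w_j(v))_j$ lies in
$$A=\{u\in\kb^3:\ \sigma(u_j)=u_{\sigma j}\text{ for all }\sigma\text{ and }j\}.$$
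This is a $k$-algebra with $A\otimes\kb=\kb^3$, so it is \'etale.

(ii) A $k$-linear bijection $m\colon A'\to A$ that matches the sides has the form $m(u)_j=e_ju_{\pi j}$ for a permutation $\pi$. So $e=m(1)$ is a unit of $A$ and $e^{-1}m$ is multiplicative. The converse is clear.
\end{proof}

A form in $w_1,w_2,w_3$ is defined over $k$ exactly when $G_k$ permutes its coefficients as it permutes the monomials. Since a $G_k$-fixed point of a projective space is rational, a vector of $A\otimes\kb$ that is fixed up to scalars is a multiple of an element of $A$.

If the third side is rational, then $A=E\times k$ with $E=k[X]/(X^2-m)$, where $m\in k^*$ may be a square. In that situation we write the coordinates as $(w,z)$, with $w=x+y\sqrt m\in E$. For $\alpha=c+d\sqrt m$ we have $\N(w)=x^2-my^2$ and
\begin{align*}
\Tr(\alpha w^3)&=2c(x^3+3mxy^2)+2dm(3x^2y+my^3),\\
\Tr(\alpha w^4)&=2c(x^4+6mx^2y^2+m^2y^4)+8dm(x^3y+mxy^3).
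\end{align*}

\section{Twists of the Fermat quartic}\label{sF}

For $n\in\{2,4\}$, let $\Pol_3^n(k)$ be the set of monic separable cubics over $k$ whose roots satisfy $\alpha_1\alpha_2\alpha_3\in k^{*n}$. Write $P\sim P'$ if $P$ and $P'$ have the same splitting field $M$ and their roots can be numbered so that $\alpha_j'/\alpha_j\in M^{*n}$ for all $j$. The next lemma serves only to put the answer in this language, which is that of \cite{Lor}.

\begin{lemma}\label{pol}
The map $P\mapsto(k[X]/(P),[X])$ induces a bijection from $\Pol_3^n(k)/\!\sim$ to the set of isomorphism classes of pairs $(A,[\alpha])$, where $A$ is a cubic \'etale algebra and $[\alpha]\in A^*/k^*A^{*n}$.
\end{lemma}

\begin{proof}
Given a pair, multiply $\alpha$ by $\N(\alpha)$, so that its norm becomes a fourth power. Then multiply it by a general $n$-th power, so that the $\alpha_j$ become distinct. Its characteristic polynomial now lies in $\Pol_3^n(k)$, which proves surjectivity.

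If $P$ and $P'$ give isomorphic pairs, we may write $\alpha'=ce^n\alpha$ with $c\in k^*$ and $e\in A^*$. Taking norms gives $c^3\in k^{*n}$, hence $c\in k^{*n}$ and $P\sim P'$.

Conversely, let $P\sim P'$. We claim that the numbering can be chosen so that $\alpha_j\mapsto\alpha_j'$ commutes with $\Gal(M/k)$. If the $\alpha_j$ have three distinct classes modulo $M^{*n}$, this is automatic. It is also automatic if they have two: for both polynomials the root with the unshared class is rational, and a non-trivial element of $\Gal(M/k)$ exchanges the other two. If they have one, every numbering is allowed, and any two faithful actions of a group on three letters are isomorphic.

We may therefore identify the two algebras, and $\delta=\alpha'/\alpha\in A^*$ satisfies $\delta_j\in M^{*n}$ and $\N(\delta)\in k^{*n}$. If $k(\alpha_j)\neq M$, then $M/k(\alpha_j)$ is quadratic and its involution exchanges the other two roots, so $\delta_j=\N(\delta)/\N_{M/k(\alpha_j)}(\delta_l)$ for $l\ne j$. In every case $\delta_j$ is thus an $n$-th power in $k(\alpha_j)$, that is, $\delta\in A^{*n}$.
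\end{proof}

\begin{theorem}\label{fermat}
The equivalence classes of twists of $x^4+y^4+z^4=0$ are in bijection with $\Pol_3^4(k)/\!\sim$. The cubic with roots $\alpha_j$ and power sums $S_l=\sum_j\alpha_j^l$ corresponds to
$$\sum_{r+s+t=4}\frac{4!}{r!\,s!\,t!}\,S_{1+s+2t}\,x^ry^sz^t=0.$$
The matrix $\phi$ with rows $\sqrt[4]{\alpha_j}\,(1,\alpha_j,\alpha_j^2)$ is an isomorphism to the Fermat quartic. Its field of definition over $k(i)$ is $k(i,\sqrt[4]{\alpha_1},\sqrt[4]{\alpha_2},\sqrt[4]{\alpha_3})$.
\end{theorem}

\begin{proof}
In its triangle, a twist has an equation $\sum\alpha_jw_j^4=0$ with non-zero coefficients. Taken over $k$, this is $\Tr(\alpha w^4)=0$ with $\alpha\in A^*$ unique up to $k^*$, and every such equation defines a twist. The substitution $w\mapsto ew$ replaces $\alpha$ by $e^4\alpha$. By Lemmas \ref{config} and \ref{tri}(ii), the twists are classified by the pairs $(A,[\alpha])$. Now apply Lemma \ref{pol}, take $w=x+\alpha y+\alpha^2z$, and expand.

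An element of $G_{k(i)}$ that fixes $\phi$ projectively fixes each $\alpha_j$ and multiplies the three radicals by the same fourth root of unity $\zeta$. Their product lies in $k(i)$, so $\zeta^3=1$ and $\zeta=1$.
\end{proof}

\begin{remark}
For $A=k^3$ we get the diagonal twists $ax^4+by^4+z^4=0$, with $(a,b,1)$ taken up to order, scaling and fourth powers. For $A=E\times k$ with $E$ a field we get the almost diagonal twists $\Tr(\alpha w^4)+z^4=0$, with $\alpha\in E^*/E^{*4}$ taken up to conjugation. The non-diagonal twists of \cite{Lor} are those for which $A$ is a field.
\end{remark}

\section{Twists in cases I to X}\label{sO}

We always use coordinates adapted to the configuration of Lemma \ref{config}. If it is a point and a line, both are rational, and we make them $(0:0:1)$ and $z=0$; isomorphisms are then block diagonal. If it is a triangle, we use Lemma \ref{tri}. The equation then has the same monomials as Henn's model, and both $G_k$ and the isomorphisms must respect this set of monomials.

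\begin{proposition}[Cases I and III]\label{pI}
Put $n=2$ in case I and $n=3$ in case III. The curve $C$ has an equation $F=0$ over $k$ of the shape given in the table. Its twists correspond bijectively to the classes $m\in k^*/k^{*n}$, and have the equations $F(x,y,\sqrt[n]{m}\,z)=0$.
\end{proposition}

\begin{proof}
The equation is $cz^4+z^2F_2+F_4$ or $z^3F_1+F_4$, and we can make $c=1$ or $F_1=y$. An isomorphism from a twist to $C$ is $\phi=\diag(M,\lambda)$, where we scale one entry of $M\in\GL_2(\kb)$ to be $1$. Each ${}^\sigma\phi$ differs from $\phi$ by an automorphism $\diag(1,1,\zeta)$ with $\zeta^n=1$. So $M$ and $m=\lambda^n$ are rational. The isomorphisms between the curves with parameters $m'$ and $m$ are the $n$ matrices $\diag(1,1,\sqrt[n]{m'/m})$, which gives the equivalence criterion.
\end{proof}

\begin{proposition}[Case II]\label{pII}
The curve $C$ has an equation $Q(w^2)=0$, where $Q(u)=\Tr(\alpha u^2+\beta u^\#)$ and $\alpha,\beta$ lie in a cubic \'etale algebra $A$. Its twists correspond bijectively to the classes $\gamma\in A^*/k^*A^{*2}$, and have the equations $Q(\gamma w^2)=0$.
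\end{proposition}

\begin{proof}
The first equation is the general form over $k$ with the monomials of case II. Let $\phi\colon C'\to C$ be an isomorphism from a twist. As $\Aut(C)$ fixes each side, $\phi$ and ${}^\sigma\phi$ induce the same bijection between the sides of the two triangles. This bijection therefore commutes with $G_k$, so we may take $A'=A$, and $\phi$ is multiplication by some $\lambda\in A\otimes\kb$. The coordinates of ${}^\sigma\lambda$ agree with those of $\lambda$ up to signs and a common factor. After scaling, $\gamma=\lambda^2$ lies in $A^*$, and $C'$ is $Q(\gamma w^2)=0$.

The isomorphisms between the curves with parameters $\gamma'$ and $\gamma$ are the multiplications by the square roots of $\gamma'/\gamma$. One of them is rational up to a scalar if and only if $\gamma'/\gamma\in k^*A^{*2}$.
\end{proof}

\begin{proposition}[Cases IV and V]\label{pIV}
The curve $C$ is a twist of the model in the table for a unique $(a,b)\in k^2$. The twists of that model are
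\begin{align*}
\text{IV:}&\quad z\Tr(\alpha w^3)+q^2\N(w)^2+aq\N(w)z^2+bz^4=0, &&\N(\alpha)=q^3,\\
\text{V:}&\quad \Tr(\alpha w^4)+bq^2\N(w)^2+q\N(w)z^2+z^4=0, &&\N(\alpha)=aq^4,
\end{align*}
where $E$ is a quadratic \'etale algebra, $\alpha\in E^*$ and $q\in k^*$. Put $n=3$ in case IV and $n=4$ in case V. Two twists are equivalent if and only if, for some identification $E'=E$ and some $e\in E^*$,
$$\alpha'=e^n\alpha\quad\text{and}\quad q'=\N(e)q.$$
In case IV the second condition can be omitted.
\end{proposition}

\begin{proof}
The monomials distinguish the side $z=0$, so $A=E\times k$. Up to scalars and the identification of the algebras, the $k$-isomorphisms are the maps $(w,z)\mapsto(ew,z)$.

In case V, scale the coefficient of $z^4$ to $1$. The equation then has the stated shape, and this defines $\alpha$, $q$, $a$ and $b$. In case IV it is $z\Tr(\alpha w^3)+r\N(w)^2+s\N(w)z^2+bz^4$ with $r\N(\alpha)\neq0$. The ratio $\N(\alpha)^2/r^3$ is unchanged by $w\mapsto ew$, and is multiplied by $\lambda$ when the equation is. Scale it to $1$. Then $q=\N(\alpha)/r$ satisfies $q^2=r$ and $q^3=\N(\alpha)$, and we put $a=s/q$.

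In both cases $w\mapsto ew$ preserves the normalization and sends $(\alpha,q,a,b)$ to $(e^n\alpha,\N(e)q,a,b)$. Over $k$ this is the equivalence criterion. Over $\kb$ it shows that $(a,b)$ depends only on the $\kb$-isomorphism class. An isomorphism to the model is $(qw_1/\rho,\ \rho w_2,\ z)$, where $\rho^n=\alpha_2$.

Finally, in case IV the condition $\alpha'=e^3\alpha$ implies $q'=\zeta\N(e)q$ with $\zeta\in k$ and $\zeta^3=1$, and we may replace $e$ by $\zeta^2e$.
\end{proof}

\begin{proposition}[Cases VI and IX]\label{pVI}
The $k$-isomorphism classes of curves in these cases are parametrized bijectively by
\begin{align*}
\text{VI:}&\quad nz^3y+am^2x^4+mx^2y^2+y^4=0, && a\in k\smallsetminus\{0,\tfrac14\},\ m\in k^*/k^{*2},\ n\in k^*/k^{*3},\\
\text{IX:}&\quad x^4+mxy^3+yz^3=0, && m\in k^*/k^{*9}.
\end{align*}
Two curves in case VI are twists of each other if and only if they have the same $a$. All curves in case IX are twists of each other.
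\end{proposition}

\begin{proof}
The monomials distinguish all three sides, so these are rational and the isomorphisms are diagonal. In case VI, scale the coefficient of $y^4$ to $1$; then $\diag(s,1,t)$ sends $(a,m,n)$ to $(a,s^2m,t^3n)$. In case IX the equation is $x^4+mxy^3+nyz^3$, and $\diag(1,s,t)$ sends $(m,n)$ to $(s^3m,st^3n)$. We can make $n=1$, and this is preserved exactly when $s=t^{-3}$.
\end{proof}

\begin{proposition}[Case VIII]\label{pVIII}
The curve $C$ is a twist of the model in the table for a unique $a\in k$. The twists of that model correspond bijectively to $\Pol_3^2(k)/\!\sim$, and have the equations
$$\Tr\bigl(\alpha^2w^4+a(\alpha w^2)^\#\bigr)=0,\qquad w=x+\alpha y+\alpha^2z.$$
The matrix with rows $\sqrt{\alpha_j}\,(1,\alpha_j,\alpha_j^2)$ is an isomorphism to the model.
\end{proposition}

\begin{proof}
Over $\kb$ the curve is $\sum_j\alpha_j^2w_j^4+a\sum_{j<l}\alpha_j\alpha_lw_j^2w_l^2=0$. Since $a\neq0$, the mixed terms determine $(\alpha_1:\alpha_2:\alpha_3)$, and then $a$ is determined too. So $a\in k$ and, after scaling, $\alpha\in A^*$. The substitution $w\mapsto ew$ keeps $a$ and replaces $\alpha$ by $e^2\alpha$. Apply Lemma \ref{pol} with $n=2$.
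\end{proof}

For the last two cases, consider the binary quartics
$$[c,u,v,d]=c\bigl(x^4+6ux^2y^2+4vxy^3+(d-3u^2)y^4\bigr).$$
Their classical invariants are $I=c^2d$ and $J=c^3(du-4u^3-v^2)$. Recall that a binary quartic $B$ is separable if and only if $I^3\ne27J^2$, and that two separable ones are $\GL_2(\kb)$-equivalent if and only if they have the same ratio $(I^3:J^2)$. We also use the covariants
$$h=(B_{xx}B_{yy}-B_{xy}^2)/144,\qquad g=(B_xh_y-B_yh_x)/8.$$

\begin{proposition}[Cases VII and X]\label{pX}
The curves in these cases have equations $z^4+B(x,y)=0$ over $k$.
\begin{enumerate}[(i)]
\item In case X, the twists are given by $B=[c,u,v,0]$ with $c,u,v\in k$ and $c(4u^3+v^2)\ne0$.
\item In case VII, the number $\kappa=I^3/J^2\in k\smallsetminus\{0,27\}$ determines the $\kb$-isomorphism class. The twists are given by $B=[c,st,rt^2,\kappa t^2]$ with $c,t\in k^*$, $r,s\in k$ and $tr^2=-4s^3+\kappa s-\kappa$.
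\item The curves given by $B$ and by $[c',u',v',d']$ are equivalent if and only if, for some $p\in k^2$ and $\lambda\in k^*$,
$$(c',u',v',d')=\bigl(B(p),\ \lambda^2h(p),\ \lambda^3g(p),\ \lambda^4B(p)^2I(B)\bigr).$$
\end{enumerate}
\end{proposition}

\begin{proof}
In adapted coordinates the equation is $z^4+B$. Over $k$ or over $\kb$, the isomorphisms are the matrices $\diag(M,1)$ with $B'=B\circ M$.

Fix $p\in k^2$ with $B(p)\neq0$, and let $M$ have first column $p$. The form $B\circ M$ has no $x^3y$ term if and only if the second column is killed by $\nabla B(p)$. By Euler's identity $p$ itself is not, so for each $\lambda\in k^*$ there is exactly one such $M$ with $\det M=\lambda B(p)$. The covariants $B,h,g,I$ have weights $0,2,3,4$, and for $[c,u,v,d]$ their values at $(1,0)$ are $c,\ c^2u,\ c^3v,\ c^2d$. Hence $B\circ M$ has the parameters displayed in (iii). This proves (iii), and shows that we may always take $B=[c,u,v,d]$.

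We have $I=0$ for $x^4+xy^3$, which gives (i). We have $J=0$ for $x^4+y^4$, so $IJ\ne0$ in case VII. Define $t$ by $du-4u^3-v^2=td$. Then $I^3/J^2=\kappa$ means $d=\kappa t^2$, and writing $u=st$ and $v=rt^2$ gives (ii).
\end{proof}

\begin{remark}\label{rVII}
If the model of case VII has $a\in k$, its twists also have the shape used in \cite{Lor}. Its automorphisms are generated by $\diag(-1,1,1)$, $\diag(1,1,i)$ and $(x,y,z)\mapsto(y/\rho,\rho x,z)$ with $\rho^4=a$, and all preserve the coordinate triangle. The preimage of this triangle in the plane of a twist does not depend on the isomorphism, so it is $G_k$-stable and is respected by isomorphisms. The argument for case V now gives the twists
$$\Tr(\alpha w^4)+q\N(w)^2+z^4=0,\qquad \N(\alpha)=aq^2,$$
with $(E,\alpha,q)$ taken up to isomorphism and $(\alpha,q)\mapsto(e^4\alpha,\N(e)^2q)$.
\end{remark}

\section{Twists of the Klein quartic}\label{sK}

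Let $C\colon F=0$ be any model over $k$ of the Klein quartic. Following Klein \cite{Kle}, put
$$f_4=F,\qquad f_6=-\frac1{54}\det\Hess F,\qquad f_{14}=\frac19\det\begin{pmatrix}\Hess F&\nabla f_6\\ (\nabla f_6)^t&0\end{pmatrix}.$$
Let $f=(f_4,f_6,f_{14})\colon\kb^3\to\kb^3$, and let $D(p)$ be its Jacobian matrix at $p$, whose rows are the three gradients.

If $C'\colon F'=0$ is a twist, each isomorphism $C'\to C$ is given by exactly one matrix $\phi$ with
\begin{equation}\label{norm}
F\circ\phi=\det(\phi)\,F',
\end{equation}
because the two sides have degrees $4$ and $3$ in $\phi$. For $F'=F$ these matrices form a $G_k$-stable group $G\simeq\PSL_2(\F_7)$. Being non-abelian and simple, it has trivial determinant. So it fixes $F$, and therefore the covariants $f_6$ and $f_{14}$. The degrees are even, so the group $\pm G$, of order $336$, satisfies
\begin{equation}\label{inv}
f(gp)=f(p),\qquad D(gp)=D(p)g^{-1}\qquad(g\in\pm G).
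\end{equation}

\begin{lemma}\label{fibre}
The polynomial $\det D$ is not zero. If $\det D(p)\neq0$, then the solutions $p'$ of $f(p')=f(p)$ are the $336$ distinct points $gp$ with $g\in\pm G$.
\end{lemma}

\begin{proof}
By covariance it is enough to check the first claim for $F=x^3y+y^3z+z^3x$, where $f_6=xy^5+yz^5+zx^5-5x^2y^2z^2$. At $(1,0,0)$ we find $\nabla f_4=(0,1,0)$, $\nabla f_6=(0,0,1)$ and $f_{14}=1$. Euler's identity gives $\partial f_{14}/\partial x=14$, so $\det D=14$ there.

By \eqref{inv}, $gp=p$ forces $g=1$, and $D$ is invertible at every $gp$. So these points are $336$ isolated solutions. By B\'ezout's inequality \cite[Example 8.3.1]{Ful}, the set of solutions has at most $4\cdot6\cdot14=336$ irreducible components.
\end{proof}

Let $U$ be the set of $t\in k^3$ of the form $t=f(p)$, with $p\in\kb^3$ and $\det D(p)\ne0$. For such $t$ and $p$ put
$$\phi_p=D(p)^{-1},\qquad f_d^t=f_d\circ\phi_p,\qquad C_t\colon\ f_4^t=0.$$

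\begin{theorem}\label{klein}\
\begin{enumerate}[(i)]
\item The forms $f_d^t$ depend only on $t$ and have coefficients in $k$. Thus $C_t$ is a twist of $C$. The isomorphism $\phi_p\colon C_t\to C$ has field of definition $k(p_jp_l:1\le j,l\le3)$.
\item Every twist of $C$ is equivalent to $C_t$ for some $t\in U$.
\item The twists $C_t$ and $C_{t'}$ are equivalent if and only if
$t'=\bigl(\mu^2f_4^t(v),\ \mu^3f_6^t(v),\ \mu^7f_{14}^t(v)\bigr)$
for some $\mu\in k^*$ and $v\in k^3$.
\item For $F=x^3y+y^3z+z^3x$, the set $U$ consists of all $(a,b,c)\in k^3$ with $\Delta(a,b,c)\neq0$, where
\begin{align*}
\Delta={}&c^3+88a^2bc^2+(1008ab^4+1088a^4b^2-256a^7)c\\
&-1728b^7+60032a^3b^5-22016a^6b^3+2048a^9b.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{inv} we have $\phi_{gp}=g\phi_p$, so Lemma \ref{fibre} shows that $f_d\circ\phi_p$ is the same for all $p$ above $t$. Since $G_k$ permutes these points, it fixes $f_d^t$. If ${}^\sigma p=gp$, then ${}^\sigma\phi_p=g\phi_p$. So $\sigma$ fixes $\phi_p$ projectively if and only if ${}^\sigma p=\pm p$.

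(ii) Let $\phi\colon C'\to C$ satisfy \eqref{norm}. So does ${}^\sigma\phi$, whence ${}^\sigma\phi\in G\phi$, and the three forms $f_d\circ\phi$ have coefficients in $k$. Choose $v\in k^3$ such that $p=\phi v$ has $\det D(p)\neq0$. At $v$, these forms have the values $t=f(p)$ and the Jacobian matrix $D(p)\phi$, and both are therefore rational. Hence $t\in U$, and $D(p)\phi=\phi_p^{-1}\phi$ is a $k$-isomorphism $C'\to C_t$. (Its rows are the three polar lines of $v$ mentioned in the introduction.)

(iii) If $M\in\GL_3(k)$ maps $C_{t'}$ to $C_t$, then $\phi_{p'}=\lambda g\phi_pM$ with $\lambda\in\kb^*$ and $g\in G$. So $f_d^{t'}=\lambda^df_d^t\circ M$, and the cases $d=4,6$ give $\mu=\lambda^2\in k$. Write $t'=(a',b',c')$. By Euler's identity, $v'=D(p')p'=(4a',6b',14c')$ is rational. Since $f_d^{t'}(v')=f_d(p')$, we can take $v=Mv'$.

Conversely, given $\mu$ and $v$, put $\lambda=\sqrt\mu$ and $p'=\lambda\phi_pv$. Then $f(p')=t'$, so by Lemma \ref{fibre} we can use $p'$ to compute $C_{t'}$. The isomorphism $\phi_{p'}^{-1}\phi_p$ equals $\diag(\lambda^3,\lambda^5,\lambda^{13})$ times the Jacobian matrix of $(f_4^t,f_6^t,f_{14}^t)$ at $v$. It therefore lies in $\lambda\GL_3(k)$.

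(iv) We use two classical facts, recorded with our normalizations in \cite[\S2.4]{BDH}: the identity $(\det D)^2=14^2\Delta(f_4,f_6,f_{14})$ holds, and the locus $f_4=f_6=0$ in $\mathbb P^2$ is a single $G$-orbit. That orbit contains $(1:0:0)$, where $f_{14}\ne0$. So $f^{-1}(0)=\{0\}$, and $f$ is finite and surjective. The identity then describes $U$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Take $F=x^3y+y^3z+z^3x$. One need not solve for $p$ to write down $C_t$. The coefficients of $F\circ\operatorname{adj}D(p)$ are polynomials in $p$ invariant under $\pm G$, so by Klein's description of the invariants \cite{Kle} they are universal polynomials in $(a,b,c)$.

As an example, let $t=(0,0,c)$ and $p=(\lambda,0,0)$ with $\lambda^{14}=c$. Then $\phi_p(x,y,z)=(z/(14\lambda^{13}),\,x/\lambda^3,\,y/\lambda^5)$. After $z\mapsto14cz$, the curve $C_t$ becomes $x^3y+y^3z+cz^3x=0$.
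\end{remark}

In \cite[Theorem 6.1]{Lor} the twists are sorted by their fields of definition, and those with solvable Galois group are given by radicals. The next two propositions recover this information. The first uses the familiar averaging from the proof of Hilbert's Theorem 90, applied to twists in \cite{LRRS}.

\begin{proposition}\label{cocycle}
Let $L/k$ be a finite Galois extension over which the elements of $G$ are defined, and let $\xi\colon\Gal(L/k)\to G$ be a cocycle. For a general vector $v$ of the $k$-space $L^3$, the point $p=\sum_\tau\xi_\tau\,{}^\tau v$ satisfies $f(p)\in U$ and $\phi_p\,{}^\sigma\phi_p^{-1}=\xi_\sigma$ for all $\sigma$.
\end{proposition}

\begin{proof}
The cocycle relation gives ${}^\sigma p=\xi_\sigma^{-1}p$, so $f(p)\in k^3$. By the linear independence of the automorphisms $\tau$, the $k$-space of all these points $p$ spans $L^3$ over $L$. It is thus Zariski dense, and in general $\det D(p)\ne0$. Finally, ${}^\sigma\phi_p=\xi_\sigma^{-1}\phi_p$ by \eqref{inv}.
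\end{proof}

In particular, take for $C$ the model $C_0$ of \cite{Elk,Lor}, whose automorphisms have field of definition $K=k(\sqrt{-7})$. The fields that solve the embedding problems of \cite[\S6]{Lor} are exactly the fields $K(p_jp_l:1\le j,l\le 3)$ with $f(p)\in U$. Proposition \ref{cocycle} gives every twist attached to each of them.

For a twist $C'$, let $\Gamma$ be the image of $G_k$ in $\Aut(\Aut(C'))\simeq\PGL_2(\F_7)$. This is the Galois group that labels the cases in \cite[\S6]{Lor}, and it contains $\PSL_2(\F_7)$ only in case 11. Let $\epsilon$ denote either root of $\epsilon^2+\epsilon+2=0$.

\begin{proposition}\label{solv}
The following curves are twists of the Klein quartic, and every twist with $\Gamma\not\supseteq\PSL_2(\F_7)$ is equivalent to one of them:
\begin{enumerate}[(a)]
\item the curves IV of Proposition \ref{pIV} with $(a,b)=(-9/7,-27/49)$;
\item the curves V of Proposition \ref{pIV} with $(a,b)=(-7/12^4,-1/24)$;
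\item the curves of Proposition \ref{pVIII} with $a=3\epsilon$, when $\sqrt{-7}\in k$;
\item the curves $\Tr(\alpha w^3\tau(w))=0$, where $A$ is a cubic \'etale algebra, $\tau$ is an automorphism of $A$ of order $3$, and $\alpha\in A^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $\PSL_2(\F_7)$ has one conjugacy class of subgroups of each of the types $\mathrm C_7$, $\mathrm C_3$, $\mathrm C_4$, and two of type $V_4$. By the lists of maximal subgroups in \cite[p.~3]{Atl}, a subgroup of $\PGL_2(\F_7)$ that does not contain $\PSL_2(\F_7)$ normalizes one of these subgroups $H$. They act diagonally, with three fixed points, on the following models:
\begin{align*}
\mathrm C_7:&\quad x^3y+y^3z+z^3x,\\
V_4:&\quad x^4+y^4+z^4+3\epsilon(x^2y^2+y^2z^2+z^2x^2),\\
\mathrm C_3:&\quad z\bigl((1+3\zeta_3)x^3+(1+3\zeta_3^2)y^3\bigr)-3x^2y^2+3xyz^2+z^4,\\
\mathrm C_4:&\quad \tfrac1{16}(2\epsilon+1)\epsilon^2(x^4+y^4)-\tfrac38\epsilon^2x^2y^2+3\epsilon xyz^2+z^4.
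\end{align*}
The second model is classical \cite[\S1]{Elk}. Its two values of $\epsilon$ give the two classes of $V_4$, since the triangle determines the parameter $a=3\epsilon$. The third model comes from the first by the substitution $(x+y+z,\ \zeta_3x+\zeta_3^2y+z,\ \zeta_3^2x+\zeta_3y+z)$. The fourth comes from the second by $(\frac{x+y}2,\frac{x-y}{2i},z)$.

If $\Gamma$ normalizes $H$, the triangle of $H$ is $G_k$-stable. This is all that was used to obtain the equations in Propositions \ref{pIV} and \ref{pVIII}, and the normalizations made there give (a), (b) and (c). For $\mathrm C_7$ the equation is $\sum\alpha_jw_j^3w_{j+1}=0$. Its monomials force $G_k$ to permute the sides cyclically, so the cyclic shift $\tau$ is an automorphism of $A$, and we get (d). Conversely, rescaling the coordinates of the triangle by radicals turns each listed curve into the corresponding model.
\end{proof}

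\section*{Appendix: corrections to the statements in \cite{Lor}}

Nothing below is used in the proofs.

\smallskip\noindent\emph{Misprints.} The equation in Proposition 5.9 belongs to case VI. In Definition 4.7, $M^{*4}$ has to be read as $M^{*n}$.

\smallskip\noindent\emph{Case II.} Congruence modulo $k^{*2}$ in Proposition 5.2(iii) is too fine, because $\gamma$ and $ce^2\gamma$ give equivalent twists for all $c\in k^*$ and $e\in A^*$.

\smallskip\noindent\emph{Case V.} Proposition 5.5 omits the condition on $q$. Take $k=\Q$, $E=\Q(\sqrt2)$, $\alpha=1+\sqrt2$, $a=-1$ and a general $b$. An equivalence between $q=1$ and $q=-1$ would need $\N(e)=-1$ and $e^4\in\{1,\alpha/\bar\alpha\}$. But $e^4=1$ gives $\N(e)=1$, and $\alpha/\bar\alpha<0$.

\smallskip\noindent\emph{Case VII.} Contrary to Proposition 5.7, one cannot always take $a\in k$. The curve $z^4+x^4+xy^3+y^4=0$ over $\Q$ has $IJ\ne0$ and lies in case VII. A stable triangle as in Remark \ref{rVII} would split the roots of $X^4+X+1$ into two pairs in a Galois-stable way, but this polynomial has group $S_4$. For $a\in k$, that remark gives the correct norm relation and equivalence criterion.

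\smallskip\noindent\emph{Case X.} The family of Proposition 5.10 is $B=[1/b,a/6,1/4,0]$, for which $-16J=b^{-3}\bigl((2a/3)^3+1\bigr)$. It is singular for $a=-3/2$. It also misses $z^4+x^4+2xy^3=0$ over $\Q$. Indeed, the class of $J$ modulo cubes is invariant under $\GL_2(\Q)$, this curve has $-16J=4$, and $4$ is not a sum of two rational cubes \cite[Chapter XXI]{Dic}.

\smallskip\noindent\emph{Case XII.} Cases 6 and 10 of Theorem 6.1 do not require $\sqrt2\in k$. By Proposition \ref{solv}(b),
$$-7x^4+y^4+z^4-6x^2y^2+12xyz^2=0$$
is a twist of the Klein quartic over $\Q$. Its group $\Gamma$ lies in the normalizer $N$ of $\langle\diag(i,-i,1)\rangle$ in $\PGL_2(\F_7)$, which is dihedral of order $16$. The automorphisms $\diag(i,-i,1)$ and $(x,y,z)\mapsto(y/\rho,\rho x,z)$, with $\rho^4=-7$, generate a subgroup $D_4$ of $N$ whose field of definition $\Q(i,\rho)$ has degree $8$. Hence $\Gamma$ surjects onto the quotient of $N$ by its centre, and so $\Gamma=N$. Thus case 10 occurs over $\Q$, and the same curve gives case 6 over $\Q(i)$.

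\end{document}
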